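\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ser}{[\![\Sigma]\!]}
\newcommand{\dser}{\langle\!\langle\Sigma\rangle\!\rangle}
\newcommand{\Boxprod}{\mathop{\boxtimes}\displaylimits}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}

\title{A Blockwise Proof of the Universal Exponential Relation}
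\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mehrle, Rose, and Stapleton proved that an exponential element over a partition ring has a canonical logarithm once their monad $\PD$ is applied. We give a shorter proof, directly from the definitions: evaluated at a set partition, each side of their relation is a product with one factor for each block. The argument does not use the internal multiplication of the partition ring. It applies to every lax symmetric monoidal partition functor and also proves the converse. As complements, we show that the exponential comes from a divided power structure, and we give short constructions of the monad and of the universal exponential element.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $V$ be a complex representation of a finite group $G$, with character $\chi$. The trace of $(g,\sigma)\in G\times\Sigma_m$ on $V^{\otimes m}$ is $\prod_B\chi(g^{|B|})$, where $B$ runs over the cycles of $\sigma$. Averaging over $\sigma$ turns this product formula into the relation
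\[
\sum_{m\geq0}\Sym^m(V)t^m=\exp\Big(\sum_{k\geq1}\frac{\psi^k(V)}{k}t^k\Big)
\]
between symmetric powers and Adams operations. Mehrle, Rose, and Stapleton \cite{MRS} showed that this relation and Ganter's analogue for Morava $E$-theory \cite{Ganter} both come from one integral identity, the universal exponential relation. We give a simpler proof of that identity by reading it as a product formula of the same kind.

The setting, recalled in Section~\ref{sec:defs}, is as follows. A partition ring $R$ assigns a commutative ring $(R(\Gamma),*)$ to each set partition $\Gamma$. It has restrictions and transfers along refinements, and an external product $\boxtimes$ along disjoint unions. Let $\bar R(\Gamma)$ be the quotient of $R(\Gamma)$ by the transfers from proper refinements. An element of $\PD(R)(m)$ is a $\Sigma_m$-invariant function $\Gamma\mapsto x(\Gamma)\in\bar R(\Gamma)$ on the partitions of $\{1,\ldots,m\}$, and there is a generalized character map $\eta\colon R(m)\to\PD(R)(m)$. The groups
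\[
R\ser=\prod_{m\geq0}R(m)\qquad\text{and}\qquad R\dser=\prod_{m\geq0}\PD(R)(m)
\]
are rings, with multiplication given by the external product followed by a transfer. A series $\sum r_mt^m$ in either ring is exponential if $r_0=1$ and each $r_{i+j}$ restricts to $r_i\boxtimes r_j$. Let $\one_k\in\PD(R)(k)$ be the indicator function of the partition with one block. The main theorem of \cite{MRS}, stated there as Theorems 1.2 and 10.3, is the following.

\begin{theorem}[Corollary~\ref{cor:main}]\label{thm:introMRS}
Let $R$ be a partition ring. Every exponential element of $R\dser$ satisfies
\[
\sum_{m\geq0}r_mt^m=\exp\Big(\sum_{k\geq1}(r_k*\one_k)t^k\Big).
\]
In particular, this holds for the image under $\eta$ of any exponential element of $R\ser$.
\end{theorem}

The ring $R\dser$ may have torsion, so part of the assertion is that the factorials in the exponential cancel canonically. We prove a stronger statement, in which $R$ need only have the external product. Write $Lr$ for the function that agrees with $r$ on partitions with one block and vanishes on all others.

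\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $R$ be a lax symmetric monoidal partition functor and let $r\in R\dser$. Then
\[
r\text{ is exponential}
\iff
r(\Gamma)=\Boxprod_{B\in\Gamma}r(\{B\})\text{ for all }\Gamma
\iff
r=\exp(Lr).
\]
\end{theorem}

The proof rests on the observation that multiplication in $R\dser$ is convolution over sets of blocks:
\begin{equation}\label{eq:introconv}
(xy)(\Gamma)=\sum_{S\subseteq\Gamma}x(S)\boxtimes y(\Gamma\setminus S).
\end{equation}
Thus the value of $(Lr)^n$ at a partition with $n$ blocks is a sum of $n!$ equal terms, one for each ordering of the blocks, and its other values are zero. This accounts for both the cancellation and the identity.

To our knowledge, the only previous proof of Theorem~\ref{thm:introMRS} is the one in \cite{MRS}. That proof first establishes that $\PD(R)$ is a partition ring \cite[Sections 4--7]{MRS}. It then computes the transfer products of a family of idempotents indexed by integer partitions, moves the $r_k$ past these products by Frobenius reciprocity in $\PD(R)$, expands the exponential by the multinomial theorem, and sums the idempotents. Formula \eqref{eq:introconv} replaces all of these steps. Its proof uses the formulas defining $\PD(R)$, but does not require knowing that they satisfy the axioms of a partition ring, or even of a partition functor. Special cases of \eqref{eq:introconv} are implicit in \cite{MRS}: Proposition 10.1 there treats indicator functions, and the proof of Proposition 11.1 treats symmetric monoidal $R$.

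The method has precedents in the theory of species. The last step of our proof is the mechanism of the classical exponential formula; see \cite{Joyal} and \cite[Section 5.1]{Stanley}. Formula \eqref{eq:introconv} is an instance of the Cauchy product of series studied by Aguiar and Mahajan, who prove in characteristic zero that group-like and primitive series of a connected bimonoid correspond under the exponential \cite[Theorem 69]{AM}. Dividing by $n!$ by passing from ordered to unordered decompositions is also a known device. It underlies Stover's norm isomorphism \cite{Stover}, and Richter uses it to obtain divided powers from commutative shuffle algebras \cite[Theorem 2.3]{Richter}. Our contribution is to show that this elementary calculus applies to $R\dser$ for every lax symmetric monoidal $R$, with no condition on torsion or flatness, and that it suffices for the theorem. No result of these papers or of \cite{MRS} is assumed below.

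\subsection*{Organization}
Section~\ref{sec:defs} recalls the definitions, and Section~\ref{sec:exp} contains the whole proof of Theorems~\ref{thm:introMRS} and~\ref{thm:intro}. The remaining sections are complements and are not used in that proof. Section~\ref{sec:pd} checks that our division by factorials is a divided power structure. Sections~\ref{sec:monad} and~\ref{sec:univ} reprove the two results that make the relation universal \cite[Theorems 1.1 and 1.3]{MRS}.

\section{Partition functors and the construction $\PD$}\label{sec:defs}

In this section we restate the definitions of \cite{MRS} in the notation that we will use.

We identify a partition of a finite set with its set of blocks, so that every subset of a partition is again a partition. We write $\Lambda\leq\Omega$ if $\Lambda$ refines $\Omega$, and $\Lambda\wedge\Theta$ for the coarsest common refinement. The group $\Sigma_\Lambda$ consists of the permutations that carry each block of $\Lambda$ to itself. For $m\geq1$, let $\ul m$ be the partition of $[m]=\{1,\ldots,m\}$ with one block, and let $\ul0=\emptyset$. We regard $\ul i\sqcup\ul j$ as a partition of $[i+j]$ by shifting the second summand.

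A map $\Lambda\to\Omega$ in the sense of \cite{MRS} is a bijection $\sigma$ of underlying sets with $\sigma\Lambda\leq\Omega$. It is a relabelling followed by a refinement, and we treat these two kinds of maps separately.

\begin{definition}
A \emph{partition functor} $M$ consists of abelian groups $M(\Lambda)$, relabelling isomorphisms $\sigma\colon M(\Lambda)\to M(\sigma\Lambda)$, and, for $\Lambda\leq\Omega$, homomorphisms
\[
\res^\Omega_\Lambda\colon M(\Omega)\to M(\Lambda)
\qquad\text{and}\qquad
\tr^\Omega_\Lambda\colon M(\Lambda)\to M(\Omega).
\]
Each of the three kinds of maps is functorial, relabellings commute with restrictions and transfers, and $\Sigma_\Lambda$ acts trivially on $M(\Lambda)$. For $\Theta,\Lambda\leq\Omega$ and $z\in M(\Lambda)$, one requires
\begin{equation}\label{eq:mackey}
\res^\Omega_\Theta\tr^\Omega_\Lambda z
=\sum_{[\sigma]\in\Sigma_\Theta\backslash\Sigma_\Omega/\Sigma_\Lambda}
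\tr^\Theta_{\Theta\wedge\sigma\Lambda}\res^{\sigma\Lambda}_{\Theta\wedge\sigma\Lambda}\sigma z.
\end{equation}

A partition functor $R$ is \emph{lax symmetric monoidal} if it has products
\[
\boxtimes\colon R(\Lambda)\otimes R(\Omega)\to R(\Lambda\sqcup\Omega)
\]
for partitions of disjoint sets. These must be associative and commutative, have a unit $1\in R(\emptyset)$, and commute with relabellings, pairs of restrictions, and pairs of transfers. Such an $R$ is a \emph{partition ring} if each $R(\Lambda)$ is a commutative ring under a product $*$, the relabellings, restrictions, and maps $\boxtimes$ are ring maps, and Frobenius reciprocity $a*\tr(b)=\tr(\res(a)*b)$ holds.
\end{definition}

We abbreviate $R(\ul m)$ to $R(m)$ and write elements of $R\ser=\prod_mR(m)$ as series $r=\sum r_mt^m$. The \emph{transfer product} of $x\in R(i)$ and $y\in R(j)$ is
\begin{equation}\label{eq:product}
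xy=\tr^{\ul{i+j}}_{\ul i\sqcup\ul j}(x\boxtimes y),
\end{equation}
and $r$ is \emph{exponential} if
\begin{equation}\label{eq:exponential}
r_0=1\qquad\text{and}\qquad
\res^{\ul{i+j}}_{\ul i\sqcup\ul j}r_{i+j}=r_i\boxtimes r_j\quad\text{for all }i,j\geq0.
\end{equation}

For a partition functor $M$, let $I_\Gamma\subseteq M(\Gamma)$ be the subgroup generated by transfers from proper refinements, and let $q\colon M(\Gamma)\to\bar M(\Gamma)=M(\Gamma)/I_\Gamma$ be the quotient map. Relabellings pass to these quotients. So does $\boxtimes$, when present, because $\tr(a)\boxtimes b=\tr(a\boxtimes b)$. In a partition ring $I_\Gamma$ is an ideal, so $*$ passes to the quotients too.

\begin{definition}\label{def:PD}
Let
\[
\PD(M)(\Lambda)=\Big(\bigoplus_{\Gamma\leq\Lambda}\bar M(\Gamma)\Big)^{\Sigma_\Lambda}.
\]
We write $x(\Gamma)$ for the $\Gamma$-component of $x$, and set $x(\Gamma)=0$ for partitions $\Gamma$ of the same set that do not refine $\Lambda$. Bijections act by $(\sigma x)(\sigma\Gamma)=\sigma(x(\Gamma))$. Restriction to $\Theta\leq\Lambda$ keeps the values $x(\Gamma)$ with $\Gamma\leq\Theta$. Transfer is defined by
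\begin{equation}\label{eq:transfer}
(\tr^\Omega_\Lambda x)(\Gamma)
=\sum_{\substack{[\sigma]\in\Sigma_\Gamma\backslash\Sigma_\Omega/\Sigma_\Lambda\\ \Gamma\leq\sigma\Lambda}}(\sigma x)(\Gamma).
\end{equation}
The products, when $M$ has them, are
\[
(x\boxtimes y)(\Gamma\sqcup\Theta)=x(\Gamma)\boxtimes y(\Theta)
\qquad\text{and}\qquad
(x*y)(\Gamma)=x(\Gamma)*y(\Gamma).
\]
Finally, $\eta\colon M(\Lambda)\to\PD(M)(\Lambda)$ is given by $\eta(z)(\Gamma)=q(\res^\Lambda_\Gamma z)$. This function is invariant because $\Sigma_\Lambda$ fixes $z$.
\end{definition}

For $R$ lax symmetric monoidal, put $R\dser=\prod_m\PD(R)(m)$. Its product and its exponential elements are defined by \eqref{eq:product} and \eqref{eq:exponential}, using the operations of Definition~\ref{def:PD}.

\section{The exponential relation}\label{sec:exp}

In this section we prove the two theorems of the introduction. Fix a lax symmetric monoidal partition functor $R$.

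If $\Gamma\leq\sigma\Lambda$, then $\Sigma_\Gamma\subseteq\sigma\Sigma_\Lambda\sigma^{-1}$, so the double coset $\Sigma_\Gamma\sigma\Sigma_\Lambda$ is the single coset $\sigma\Sigma_\Lambda$. If $\Gamma\not\leq\sigma\Lambda$, then $(\sigma x)(\Gamma)=0$ for $x\in\PD(R)(\Lambda)$. Hence \eqref{eq:transfer} is the usual trace from $\Sigma_\Lambda$-invariants to $\Sigma_\Omega$-invariants:
\begin{equation}\label{eq:trace}
\tr^\Omega_\Lambda x=\sum_{[\sigma]\in\Sigma_\Omega/\Sigma_\Lambda}\sigma x.
\end{equation}

A series $x=\sum x_mt^m\in R\dser$ can be evaluated at a partition $\Gamma$ of any finite set $X$: choose a bijection $\sigma\colon[m]\to X$ and put $x(\Gamma)=(\sigma x_m)(\Gamma)$. The choice does not matter, since $x_m$ is $\Sigma_m$-invariant. This identifies $R\dser$ with the group of functions $\Gamma\mapsto x(\Gamma)\in\bar R(\Gamma)$ that are defined on all partitions and commute with relabelling.

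\begin{lemma}\label{lem:conv}
For $x,y\in R\dser$ and every partition $\Gamma$,
\[
(xy)(\Gamma)=\sum_{S\subseteq\Gamma}x(S)\boxtimes y(\Gamma\setminus S).
\]
\end{lemma}

\begin{proof}
We may assume that $x$ and $y$ are homogeneous of degrees $i$ and $j$, and that $\Gamma$ is a partition of $[i+j]$. By \eqref{eq:trace}, $xy$ is the sum of the $\sigma(x\boxtimes y)$ over the cosets $\sigma(\Sigma_i\times\Sigma_j)$. These cosets correspond to the $i$-element subsets $U=\sigma[i]$ of $[i+j]$. The value of $\sigma(x\boxtimes y)$ at $\Gamma$ is $x(S)\boxtimes y(\Gamma\setminus S)$ if $U$ is the union of a set of blocks $S\subseteq\Gamma$, and is zero otherwise. The sets $S$ that do not arise in this way have $x(S)=0$.
\end{proof}

Since $\boxtimes$ is associative, commutative, and unital, the lemma shows that $R\dser$ is a commutative ring and that
\[
x^n(\Gamma)=\sum_{\substack{(S_1,\ldots,S_n)\\ \Gamma=S_1\sqcup\cdots\sqcup S_n}}x(S_1)\boxtimes\cdots\boxtimes x(S_n).
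\]
Suppose that $x(\emptyset)=0$. Then we may restrict the sum to tuples of nonempty sets. The group $\Sigma_n$ permutes these tuples freely without changing the summand. Therefore
\begin{equation}\label{eq:gamma}
x^n=n!\,\gamma_n(x),\qquad\text{where}\qquad
\gamma_n(x)(\Gamma)=\sum_{\{S_1,\ldots,S_n\}}x(S_1)\boxtimes\cdots\boxtimes x(S_n)
\end{equation}
and the sum runs over the unordered decompositions of $\Gamma$ into $n$ nonempty subsets. The function $\gamma_n(x)$ commutes with relabelling, so it lies in $R\dser$, and it vanishes in degrees below $n$. The exponential series with its factorials cancelled is
\[
\exp(x)=\sum_{n\geq0}\gamma_n(x).
\]

Recall that $Lr\in R\dser$ agrees with $r$ on partitions with exactly one block and is zero elsewhere.

\begin{theorem}\label{thm:main}
For $r\in R\dser$, the following are equivalent:
\begin{enumerate}
\item[(a)] $r$ is exponential;
\item[(b)] $r(\Gamma)=\Boxprod_{B\in\Gamma}r(\{B\})$ for every partition $\Gamma$, the empty product being $1$;
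\item[(c)] $r=\exp(Lr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The refinements of $\ul i\sqcup\ul j$ are the partitions $\Gamma\sqcup\Theta$ with $\Gamma\leq\ul i$ and $\Theta\leq\ul j$. Evaluating \eqref{eq:exponential} at these and relabelling, we see that (a) says
\[
r(\emptyset)=1\qquad\text{and}\qquad r(\Gamma\sqcup\Theta)=r(\Gamma)\boxtimes r(\Theta)
\]
for all partitions $\Gamma$ and $\Theta$ of disjoint sets. This is equivalent to (b), by induction on the number of blocks.

When $x=Lr$, a term of \eqref{eq:gamma} vanishes unless each $S_i$ consists of one block. Each $\Gamma$ has exactly one such decomposition. Hence $\exp(Lr)(\Gamma)=\Boxprod_{B\in\Gamma}r(\{B\})$, and (b) is equivalent to (c).
\end{proof}

\begin{cor}\label{cor:main}
Let $R$ be a partition ring. If $r\in R\dser$ is exponential, then
\[
r=\exp\Big(\sum_{k\geq1}(r_k*\one_k)t^k\Big).
\]
This applies to $r=\sum\eta(s_m)t^m$ whenever $\sum s_mt^m\in R\ser$ is exponential.
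\end{cor}

\begin{proof}
The product $*$ is computed value by value, so $\sum_k(r_k*\one_k)t^k=Lr$ and Theorem~\ref{thm:main} applies. For the last sentence, we have $\eta(s_0)=1$ and, for $\Gamma\leq\ul i$ and $\Theta\leq\ul j$,
\[
\eta(s_{i+j})(\Gamma\sqcup\Theta)
=q\big(\res^{\ul i\sqcup\ul j}_{\Gamma\sqcup\Theta}(s_i\boxtimes s_j)\big)
=\eta(s_i)(\Gamma)\boxtimes\eta(s_j)(\Theta).\qedhere
\]
\end{proof}

\begin{remark}
Our cancellation of factorials agrees with that of \cite{MRS}, also in the presence of torsion. In the proof of \cite[Theorem 10.3]{MRS}, the $n$th term of the exponential becomes $\sum_\lambda(r_{\|\lambda\|}*\one_\lambda)t^{\|\lambda\|}$ after cancellation. Here $\lambda$ runs over the integer partitions with $n$ parts, $\|\lambda\|$ is the sum of the parts, and $\one_\lambda$ is the indicator function of the set partitions with block sizes $\lambda$. This term agrees with $r$ on partitions with $n$ blocks and vanishes elsewhere. By (b), it equals $\gamma_n(Lr)$.
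\end{remark}

\section{Divided powers}\label{sec:pd}

In this section we show that the operations $\gamma_n$ obey the usual rules, and we determine all exponential elements of $R\dser$. The verification is of the same kind as \cite[Theorem 2.3]{Richter}. We continue to assume only that $R$ is lax symmetric monoidal.

\begin{prop}\label{prop:pd}
The operations $\gamma_n$ form a divided power structure on the ideal $J=\{x\in R\dser\mid x(\emptyset)=0\}$.
\end{prop}

\begin{proof}
Let $x,y\in J$ and $a\in R\dser$. By definition $\gamma_0(x)=1$, $\gamma_1(x)=x$, and $\gamma_n(x)\in J$ for $n\geq1$. The remaining axioms are
\begin{align*}
\gamma_n(x+y)&=\sum_{i+j=n}\gamma_i(x)\gamma_j(y),&
\gamma_i(x)\gamma_j(x)&=\binom{i+j}{i}\gamma_{i+j}(x),\\
\gamma_m(\gamma_n(x))&=\frac{(mn)!}{m!\,(n!)^m}\gamma_{mn}(x)\quad(n\geq1),&
\gamma_n(ax)&=a^n\gamma_n(x).
\end{align*}
Evaluate them at $\Gamma$ using Lemma~\ref{lem:conv}. Both sides of the first are sums over decompositions of $\Gamma$ into $n$ nonempty subsets, each marked $x$ or $y$. On the left of the second, a decomposition into $i+j$ subsets occurs once for each choice of $i$ of them. On the left of the third, a decomposition into $mn$ subsets occurs once for each way of sorting them into $m$ unordered groups of size $n$.

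Both sides of the fourth are the sum of $\Boxprod_i\big(a(A_i)\boxtimes x(T_i)\big)$ over the unordered sets of pairs $\{(A_1,T_1),\ldots,(A_n,T_n)\}$ with $\Gamma=\bigsqcup_i(A_i\sqcup T_i)$ and all $T_i$ nonempty. To see this on the right, fix a numbering of each collection $\{T_1,\ldots,T_n\}$ and pair $T_i$ with the $i$th factor of $a^n$.
\end{proof}

\begin{cor}
The exponential elements of $R\dser$ form a group under the transfer product. The map $\exp$ is an isomorphism from $\prod_{k\geq1}\bar R(k)$ to this group, with inverse $L$.
\end{cor}

\begin{proof}
Since $\Sigma_k$ acts trivially on $\bar R(k)$, the product $\prod_{k\geq1}\bar R(k)$ is the additive group of all $p\in R\dser$ with $p=Lp$. For such $p$, formula \eqref{eq:gamma} gives $L\exp(p)=p$. Theorem~\ref{thm:main} now shows that $\exp(p)$ is exponential and that $\exp$ and $L$ are inverse bijections. The addition axiom in Proposition~\ref{prop:pd} gives $\exp(p+p')=\exp(p)\exp(p')$.
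\end{proof}

\section{The monad structure on $\PD$}\label{sec:monad}

In this section we use \eqref{eq:trace} to obtain the monad of \cite{MRS} from an adjunction. The corresponding constructions for Mackey functors are Th\'evenaz's twin functor \cite{Thevenaz} and Boltje's upper plus construction \cite{Boltje}. The adjunction is known in that setting; see \cite{Strickland} and \cite[Section 3.4]{Schwede}.

A \emph{conjugation system} $A$ is a family of abelian groups $A(\Gamma)$ with functorial relabellings, such that $\Sigma_\Gamma$ acts trivially on $A(\Gamma)$. Define $A^+$ by putting $A$ in place of $\bar M$ in Definition~\ref{def:PD}. Thus $\PD(M)=(\bar M)^+$, and \eqref{eq:trace} holds in $A^+$ for the same reason as before.

\begin{prop}\label{prop:adj}
For every conjugation system $A$, the groups $A^+(\Lambda)$ form a partition functor. The functor $A\mapsto A^+$ is right adjoint to $M\mapsto\bar M$.
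\end{prop}

\begin{proof}
Restrictions are projections and transfers are traces, so both are functorial and commute with relabelling. The group $\Sigma_\Lambda$ fixes $A^+(\Lambda)$ by definition. Let $\pi_\Theta$ be the projection onto the components $\Gamma\leq\Theta$. It commutes with $\Sigma_\Theta$, and $\pi_\Theta\sigma x=\pi_{\Theta\wedge\sigma\Lambda}\sigma x$ for $x\in A^+(\Lambda)$. The stabilizer of $\sigma\Sigma_\Lambda$ in $\Sigma_\Theta$ is $\Sigma_{\Theta\wedge\sigma\Lambda}$. Splitting $\Sigma_\Omega/\Sigma_\Lambda$ into $\Sigma_\Theta$-orbits therefore gives
\[
\pi_\Theta\tr^\Omega_\Lambda x
=\sum_{[\sigma]\in\Sigma_\Theta\backslash\Sigma_\Omega/\Sigma_\Lambda}\
\sum_{[\tau]\in\Sigma_\Theta/\Sigma_{\Theta\wedge\sigma\Lambda}}
\tau\,\pi_{\Theta\wedge\sigma\Lambda}\,\sigma x,
\]
which is \eqref{eq:mackey}.

Given a map $\phi\colon\bar M\to A$, define $\hat\phi(z)(\Gamma)=\phi q(\res^\Lambda_\Gamma z)$ for $z\in M(\Lambda)$. This commutes with relabellings, so it lands in $A^+(\Lambda)$, and it commutes with restrictions. It commutes with transfers because applying $q$ to \eqref{eq:mackey}, with $\Theta=\Gamma$, leaves only the terms with $\Gamma\leq\sigma\Lambda$, and these are the terms of \eqref{eq:transfer}.

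Conversely, let $F\colon M\to A^+$ be a map of partition functors. In $A^+(\Lambda)$, a transfer from a proper refinement has value zero at $\Lambda$. So $\phi(qz)=F(z)(\Lambda)$, for $z\in M(\Lambda)$, defines a map $\bar M\to A$. The identities $\hat\phi(z)(\Lambda)=\phi(qz)$ and $F(z)(\Gamma)=F(\res^\Lambda_\Gamma z)(\Gamma)$ show that these two natural constructions are inverse.
\end{proof}

A \emph{partition power functor} is a partition ring with functions $P_m\colon R(1)\to R(m)$ that satisfy certain identities in the partition ring operations \cite[Definition 9.1]{MRS}. The form of these identities will not matter.

\begin{theorem}\label{thm:monad}
On each of the categories of partition functors, lax symmetric monoidal partition functors, partition rings, and partition power functors, $\PD$ is a monad with unit $\eta$.
\end{theorem}

\begin{proof}
The monad of the adjunction in Proposition~\ref{prop:adj} is $\PD$, and its unit is $\widehat{\mathrm{id}}=\eta$. Its multiplication $\mu$ is induced by the evaluations $x\mapsto x(\Lambda)$ on $\PD(M)(\Lambda)$, so it is the multiplication defined in \cite{MRS}.

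Suppose that $A$ has associative, commutative, and unital products $\boxtimes$ that commute with relabelling, as $\bar R$ does when $R$ is lax symmetric monoidal. Then $A^+$ is lax symmetric monoidal. Compatibility with pairs of transfers follows from \eqref{eq:trace} and
\[
\Sigma_{\Omega\sqcup\Omega'}/\Sigma_{\Lambda\sqcup\Lambda'}
=\Sigma_\Omega/\Sigma_\Lambda\times\Sigma_{\Omega'}/\Sigma_{\Lambda'},
\]
and the other axioms hold value by value. Suppose further that each $A(\Gamma)$ is a commutative ring and that the relabellings and $\boxtimes$ are ring maps, as for $\bar R$ when $R$ is a partition ring. Then $A^+$ is a partition ring. Frobenius reciprocity is the identity $a*\sum_\sigma\sigma x=\sum_\sigma\sigma(a*x)$ for invariant $a$, and again the other axioms hold value by value. In both cases, the formulas relating $\phi$ and $\hat\phi$ show that one preserves products and units if and only if the other does. So the adjunction and its monad lift to these two categories.

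For partition power functors we argue as in \cite[Section 9]{MRS}. The map $\eta$ is a map of partition rings and is the identity on $R(1)=\PD(R)(1)$. Hence the functions $\eta P_m$ make $\PD(R)$ a partition power functor, naturally in $R$. The map $\eta$ preserves the power operations by construction, and $\mu$ preserves them because $\mu\circ\eta_{\PD(R)}=\mathrm{id}$.
\end{proof}

In particular, a lax symmetric monoidal map from $R$ to a $\PD$-algebra $R'$ extends uniquely to a map of algebras $\PD(R)\to R'$. The induced ring map $R\dser\to R'\ser$ carries the relation of Corollary~\ref{cor:main} to $R'\ser$. This is the universal property of \cite[Proposition 10.7]{MRS}.

\section{The universal exponential element}\label{sec:univ}

In this section we construct the partition ring that corepresents exponential elements. It is built from crossed Burnside rings in \cite[Section 13]{MRS}. We instead define it by generators and relations, and find a basis by the triangularity argument familiar from tables of marks.

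\begin{theorem}
There is a partition ring $\cE$ with an exponential element $e\in\cE\ser$ such that, for every partition ring $R$, the assignment $f\mapsto f(e)$ is a bijection from the maps $\cE\to R$ to the exponential elements of $R\ser$. Moreover, $\cE$ is symmetric monoidal: $\cE(0)=\Z$, and the maps $\cE(\Lambda)\otimes\cE(\Omega)\to\cE(\Lambda\sqcup\Omega)$ are isomorphisms.
\end{theorem}

\begin{proof}
Up to relabelling, it suffices to consider partitions of the sets $[m]$. A partition ring with a chosen exponential element is then a many-sorted algebra defined by operations and equations. So there is an initial one $(\cE,e)$, and this gives the bijection.

For a function $a\colon\Gamma\to\N$, put $e^a=\Boxprod_{B\in\Gamma}e_B^{*a(B)}\in\cE(\Gamma)$, where $e_B$ is $e_{|B|}$ relabelled to $B$. These monomials are closed under $*$, $\boxtimes$, and relabelling, and also under restriction because $e$ is exponential. By \eqref{eq:mackey} and Frobenius reciprocity, the elements $\tr^\Lambda_\Gamma e^a$ span a partition subring containing every $e_m$. By initiality they span $\cE$. Each of them depends only on the $\Sigma_\Lambda$-orbit of $(\Gamma,a)$.

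To see that distinct orbits give linearly independent elements, let $A(\Gamma)=\Z[x_B\mid B\in\Gamma]$, with $\boxtimes$ given by multiplying polynomials. By the proof of Theorem~\ref{thm:monad}, $A^+$ is a partition ring. The function $\Gamma\mapsto\prod_{B\in\Gamma}x_B$ is an exponential element of $A^+\ser$, so it determines a map $f\colon\cE\to A^+$. The value of $f(e^a)$ at $\Gamma$ is the monomial $x^a=\prod_Bx_B^{a(B)}$. By \eqref{eq:trace}, $f(\tr^\Lambda_\Gamma e^a)$ vanishes on partitions with fewer blocks than $\Gamma$. On partitions with as many blocks as $\Gamma$, it is a positive multiple of the sum of the $\Sigma_\Lambda$-orbit of $x^a\in A(\Gamma)$ in $\bigoplus_{\Theta\leq\Lambda}A(\Theta)$. Distinct orbit sums are independent, so in a nontrivial linear combination the terms with the fewest blocks cannot cancel.

Thus $\cE(\Lambda)$ is free abelian on the orbits of pairs $(\Gamma,a)$, and $\cE(0)=\Z$. An orbit for $\Lambda\sqcup\Omega$ is a pair consisting of an orbit for $\Lambda$ and an orbit for $\Omega$. Hence $\boxtimes$ takes a basis bijectively to a basis.
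\end{proof}

\begin{remark}
The basis elements with $\Gamma<\Lambda$ span $I_\Lambda$, so each $\bar\cE(\Lambda)$ is free abelian and $\cE\dser$ is torsion-free. Thus $n!\,y=(L\eta(e))^n$ has exactly one solution. It follows that $\gamma_n(L\eta(s))$ is the only way of dividing $(L\eta(s))^n$ by $n!$ that is natural in the partition ring $R$ and the exponential element $s\in R\ser$.
\end{remark}

\end{document}
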